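\documentclass[10pt]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}
\usepackage[a4paper,margin=2.5cm]{geometry}
\renewcommand{\algorithmicrequire}{\textbf{Input:}}
\newcommand{\B}{\mathbb{B}}
\begin{document}

\title{A Short Proof for Sub-linear Time Minimum Enclosing Ball with Outliers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Enclosing all but a given fraction of a point set in a small ball is a basic task in the analysis of noisy high-dimensional data. Ding (ESA 2020) proved that a bi-criteria approximation can be computed from a number of samples that depends on neither the number of points nor the dimension. His proof combines a perturbation analysis of a core-set construction with a two-level sampling method. We give a short proof that needs neither. Our algorithm repeatedly draws a few points and moves its center a prescribed fraction of the way toward the farthest one. The geometry reduces to one identity for squared distances, and the choice of the point to a difference of two probabilities. The only outside estimate we use is the Chernoff bound, for measuring the radius. The approximation guarantee, success probability, sample size and running time all match or improve the original ones. The argument extends to $k$-center clustering with outliers.
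\end{abstract}

\section{Introduction}
\label{sec-intro}

The \emph{minimum enclosing ball (MEB)} is one of the simplest summaries of a point set in $\mathbb{R}^d$, and it is widely used in classification and clustering. It is also fragile, since a single corrupted point can move it arbitrarily far. In \emph{MEB with outliers}, the ball may therefore miss a fraction $\gamma$ of the $n$ input points. When the input is too large to read, one settles for a \emph{$(1+\epsilon,1+\delta)$-approximation}: a ball that misses at most $(1+\delta)\gamma n$ points and whose radius is at most $1+\epsilon$ times the optimum.

Ding~\cite[Theorem~3 and Corollary~2]{Ding20} showed that the sample size for this task can be made independent of both $n$ and $d$. For $\delta<1/3$ and $\eta_1,\eta_2\in(0,1)$, his algorithm returns a $(1+\epsilon,1+O(\delta))$-approximation with probability at least
\begin{equation}
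\label{for-ding}
(1-\gamma)\Big((1-\eta_1)(1-\eta_2)\frac{\delta}{3(1+\delta)}\Big)^{2/\epsilon+1},
\end{equation}
and repeating it gives constant success probability in time linear in $d$ and independent of $n$.

\subsection{Our Contributions}

We give a simpler proof of this result (Theorem~\ref{the-main} and Corollary~\ref{cor-main}). We keep the plan of~\cite{Ding20}: generate candidate centers by searching for an inlier far from the current center, then compare the candidates by sampling. We replace the two components that make up most of the original proof.

\textbf{Moving the center.} The algorithm of~\cite{Ding20} maintains a core-set and solves an MEB problem on it approximately in every round. The number of rounds appears in the exponent of~(\ref{for-ding}), so the proof has to track the errors of this inner solver through a nonlinear recurrence without losing even a constant factor. We use the update $o\leftarrow o+\frac{2}{i+3}(q-o)$ in round $i$, where $q$ is the point found. A short induction shows that $2/\epsilon$ rounds suffice. No core-set, inner solver or structural property of the MEB is involved.

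\textbf{Finding a far inlier.} The Uniform-Adaptive Sampling method of~\cite{Ding20} draws a sample large enough to contain outliers and far inliers in about the right proportions, and then samples again from its farthest part. We draw only about $1/\gamma$ points, so few that often there is \emph{no outlier at all} among them, and take the farthest. This needs no concentration bound.

The remaining component, estimating the radius, is Ding's Sandwich Lemma. We include a short proof and claim no novelty for it. The resulting bounds are as follows.

\begin{center}
\renewcommand{\arraystretch}{1.45}
\setlength{\tabcolsep}{7pt}
\begin{tabular}{l|c|c}
\hline
 & Ding~\cite{Ding20} & This paper\\
\hline
Rounds & $2/\epsilon+1$ & $\lfloor 2/\epsilon\rfloor$\\
Time to update the center & $O(d/\epsilon^5)$ & $O(d)$\\
Samples to find a far inlier & $O(\frac{1}{\delta\gamma}\log\frac1{\eta_1})$ & at most $1/\gamma$\\
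Probability of finding one & $(1-\eta_1)\frac{\delta}{3(1+\delta)}$ & $\frac{\delta}{e(1+\delta)}$\\
Samples to estimate a radius & $O(\frac{1}{\delta^2\gamma}\log\frac1{\eta_2})$ & the same\\
Fraction of points missed & $\frac{(1+\delta)^2}{1-\delta}\gamma$ & $(1+3\delta)\gamma$\\
\hline
\end{tabular}
\end{center}

The complete proof is in Sections~\ref{sec-pre}--\ref{sec-alg}. Section~\ref{sec-ext} extends it to $k$-center clustering. Appendix~\ref{sec-original} derives~(\ref{for-ding}) for Ding's unmodified algorithm as well.

\subsection{Related Work}

\textbf{MEB with outliers.} Linear time bi-criteria algorithms based on core-sets were given by B\u{a}doiu, Har-Peled and Indyk~\cite{BHI} and by Ding and Ye~\cite{DY}. Uniform sampling gives sub-linear time algorithms whose sample sizes grow with $d$~\cite{ADPR,HJLW,DYW}. The closest work to ours is~\cite{Ding20} and its extended version~\cite{Ding23}, which also rests on the perturbed core-set analysis and on Uniform-Adaptive Sampling. We know of no simpler earlier proof.

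\textbf{Iterative methods for MEB.} B\u{a}doiu and Clarkson~\cite{BC} gave the core-set construction used in~\cite{Ding20}. They also showed that moving toward the farthest point with step size $1/(i+1)$ takes $O(1/\epsilon^2)$ rounds. Panigrahy~\cite{Pan} obtained $O(1/\epsilon)$ rounds by moving a ball of estimated radius and tracking its distance to the optimal center. Y{\i}ld{\i}r{\i}m~\cite{Yil} and Clarkson~\cite{Cla} obtained $O(1/\epsilon)$ rounds from the Frank--Wolfe method~\cite{FW}, for which step sizes of the form $2/(i+\mathrm{const})$ are standard~\cite{Cla,Jag}. Our update is this Frank--Wolfe step. Lemma~\ref{lem-move} is its convergence argument, written without duality and with the constant needed for~(\ref{for-ding}). The underlying variance identity is classical; see~\cite{GHM} for a recent use in streaming MEB.

\textbf{Sampling.} Drawing a small sample in the hope that it avoids all outliers is the idea of RANSAC~\cite{FB}. For MEB without outliers, a sample is used to find a point outside the current ball in~\cite{ADPR,Ding19}. Lemma~\ref{lem-far} chooses the sample size so as to meet both goals at once.

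\section{Definitions and Preliminaries}
\label{sec-pre}

Let $P$ be a set of $n$ points in $\mathbb{R}^d$, with repetitions allowed, and let $\B(o,\rho)$ be the closed ball with center $o$ and radius $\rho\ge0$. All samples are drawn from $P$ independently and uniformly. Drawing a point or computing a distance costs $O(d)$ time.

\begin{definition}[MEB with Outliers]
Given $\gamma\in(0,1)$, let $\B(c,r)$ be a smallest ball containing at least $(1-\gamma)n$ points of $P$. We call the points of $P$ in it \emph{inliers}. A ball is a \emph{$(1+\epsilon,1+\delta)$-approximation} if its radius is at most $(1+\epsilon)r$ and it misses at most $(1+\delta)\gamma n$ points of $P$.
\end{definition}

Fix $\epsilon\in(0,1)$ and $\delta\in(0,1/3)$, and write
\[
R=(1+\epsilon)r,\qquad \beta=(1+\delta)\gamma .
\]
We assume $\beta<1$, since otherwise any ball of radius $0$ is a solution. The algorithm does not know $c$, $r$ or $R$.

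\begin{definition}[Trimmed Radius]
For a finite multiset $S$, a center $o$ and $\tau\ge0$, let $l_S(o,\tau)$ be the least $\rho\ge0$ such that $\B(o,\rho)$ misses at most $\tau|S|$ points of $S$. The center $o$ is \emph{good} if $l_P(o,\beta)\le R$.
\end{definition}

The value $l_S(o,\tau)$ is an order statistic of the distances to $o$ (or $0$ if $\tau\ge1$), so it can be computed in $O(|S|d)$ time by linear-time selection~\cite{BFPRT}.

We use the Chernoff bounds in the following standard form~\cite[Chapter~4]{MU}. For a binomial variable $X$ and $0<a\le\mu$,
\begin{equation}
\label{for-chernoff}
\Pr[X\ge\mu+a]\le e^{-a^2/(3\mu)}\ \text{ if } \mathbf{E}X\le\mu,
\qquad
\Pr[X\le\mu-a]\le e^{-a^2/(2\mu)}\ \text{ if } \mathbf{E}X\ge\mu .
\end{equation}

\subsection{Moving the Center without a Core-set}

The next lemma contains all the geometry we need. It says that a center cannot keep moving toward far inliers for long.

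\begin{lemma}
\label{lem-move}
Let $z=\lfloor2/\epsilon\rfloor$ and $\alpha_i=\frac{2}{i+3}$. Let $o_1,q_1,\dots,q_z\in\B(c,r)$, and define $o_{i+1}=(1-\alpha_i)o_i+\alpha_iq_i$. Then $\|q_i-o_i\|\le R$ for some $i\le z$.
\end{lemma}

\begin{proof}
Suppose that $\|q_i-o_i\|>R$ for all $i\le z$, and put $\phi_i=r^2-\|o_i-c\|^2$. Apply the identity
\begin{equation}
\label{for-id}
\|(1-\alpha)x+\alpha y\|^2=(1-\alpha)\|x\|^2+\alpha\|y\|^2-\alpha(1-\alpha)\|x-y\|^2
\end{equation}
with $x=o_i-c$, $y=q_i-c$ and $\alpha=\alpha_i$. Since $\|y\|\le r$ and $\|x-y\|>R$, we get
\begin{equation}
\label{for-rec}
\phi_{i+1}>(1-\alpha_i)(\phi_i+\alpha_iR^2).
\end{equation}
We claim that $\phi_i\ge(1-2\alpha_i)R^2$. For $i=1$ this says $\phi_1\ge0$, which is true. If it holds for $i$, then~(\ref{for-rec}) gives
\[
\phi_{i+1}>(1-\alpha_i)^2R^2\ge(1-2\alpha_{i+1})R^2,
\]
because $2\alpha_i-2\alpha_{i+1}=\frac{4}{(i+3)(i+4)}\le\alpha_i^2$. In particular $r^2\ge\phi_{z+1}>(1-\alpha_z)^2R^2$, that is,
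\begin{equation}
\label{for-end}
R<\Big(1+\frac{2}{z+1}\Big)r .
\end{equation}
As $z+1>2/\epsilon$, this contradicts $R=(1+\epsilon)r$.
\qed
\end{proof}

\section{Two Sampling Lemmas for Handling Outliers}
\label{sec-two}

The first lemma supplies a far inlier whenever the current center is not good. The second lets us compare centers without reading $P$. In both, the center $o$ is fixed before the sample is drawn.

\begin{lemma}[Farthest of a Small Sample]
\label{lem-far}
Suppose that $o$ is not good. Sample $m=\lfloor1/\beta\rfloor$ points, and let $q$ be one farthest from $o$. Then $q\in\B(c,r)\setminus\B(o,R)$ with probability at least
\[
p:=\frac{\delta}{e(1+\delta)} .
\]
\end{lemma}

\begin{lemma}[Radius Estimation]
\label{lem-radius}
Let $\eta\in(0,1)$ and $\tau\in[\gamma,2\gamma]$, and let $S$ be a sample of $M=\lceil\frac{6}{\delta^2\gamma}\ln\frac2\eta\rceil$ points. With probability at least $1-\eta$,
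\[
l_P(o,\tau+\delta\gamma)\le l_S(o,\tau)\le l_P(o,\tau-\delta\gamma).
\]
\end{lemma}

\subsection{Proof of Lemma~\ref{lem-far}}

The whole sample lies in $\B(c,r)$ with probability at least $(1-\gamma)^m$. Since $o$ is not good, the whole sample lies in $\B(o,R)$ with probability at most $(1-\beta)^m$. If the first event occurs and the second does not, then $q\in\B(c,r)\setminus\B(o,R)$. By the mean value theorem, this has probability at least
\[
(1-\gamma)^m-(1-\beta)^m\ \ge\ m(\beta-\gamma)(1-\beta)^{m-1}\ =\ \frac{\delta}{1+\delta}\cdot m\beta(1-\beta)^{m-1}.
\]
The function $x(1-x)^{m-1}$ increases on $[0,\frac1m]$, and $\frac1{m+1}<\beta\le\frac1m$. Hence $m\beta(1-\beta)^{m-1}\ge(\frac{m}{m+1})^m>1/e$.
\qed

\subsection{Proof of Lemma~\ref{lem-radius}}

We apply~(\ref{for-chernoff}) twice with $a=\delta\gamma M$. Each failure probability is at most $e^{-\delta^2\gamma M/6}\le\eta/2$.

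Let $u=l_P(o,\tau-\delta\gamma)$. At most a fraction $\tau-\delta\gamma$ of $P$ is at distance more than $u$ from $o$. Take $\mu=(\tau-\delta\gamma)M\le2\gamma M$. Except with probability $\eta/2$, at most $\tau M$ sample points are that far, and then $l_S(o,\tau)\le u$.

Let $v=l_P(o,\tau+\delta\gamma)$; we may assume $v>0$. By the minimality of $v$, more than a fraction $\tau+\delta\gamma$ of $P$ is at distance at least $v$ from $o$. Take $\mu=(\tau+\delta\gamma)M\le3\gamma M$. Except with probability $\eta/2$, more than $\tau M$ sample points are that far, and then $l_S(o,\tau)\ge v$.
\qed

\section{The Sub-linear Time Algorithm for MEB with Outliers}
\label{sec-alg}

Algorithm~\ref{alg-main} puts the three lemmas together.

\begin{algorithm}[ht]
\caption{Sub-linear Time MEB with Outliers}
\label{alg-main}
\begin{algorithmic}[1]
\REQUIRE Sample access to $P$, and parameters $\gamma,\epsilon,\eta\in(0,1)$, $\delta\in(0,1/3)$.
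\STATE Set $z=\lfloor2/\epsilon\rfloor$, $m=\lfloor\frac{1}{(1+\delta)\gamma}\rfloor$ and $M=\lceil\frac{6}{\delta^2\gamma}\ln\frac2\eta\rceil$. Sample one point $o_1$.
\FOR{$i=1,\dots,z$}
\STATE Sample $m$ points, let $q_i$ be one farthest from $o_i$, and set $o_{i+1}=o_i+\frac{2}{i+3}(q_i-o_i)$.
\STATE Draw a fresh sample $S_i$ of $M$ points, and set $\tilde l_i=l_{S_i}\big(o_i,(1+2\delta)\gamma\big)$.
\ENDFOR
\STATE Output the smallest of the balls $\B(o_i,\tilde l_i)$, $1\le i\le z$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}
\label{the-main}
Algorithm~\ref{alg-main} outputs a $(1+\epsilon,1+3\delta)$-approximation with probability at least
\[
(1-\gamma)\Big((1-\eta)\frac{\delta}{e(1+\delta)}\Big)^{\lfloor2/\epsilon\rfloor}.
\]
It samples $O(\frac{1}{\epsilon\delta^2\gamma}\log\frac2\eta)$ points and runs in $O(\frac{d}{\epsilon\delta^2\gamma}\log\frac2\eta)$ time.
\end{theorem}

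\begin{proof}
Say that round $i$ \emph{succeeds} if $o_i$ is good or $q_i\in\B(c,r)\setminus\B(o_i,R)$. By Lemma~\ref{lem-far}, each round succeeds with probability at least $p$, whatever happened before it. So with probability at least $(1-\gamma)p^z$, the point $o_1$ is an inlier and every round succeeds. In that case one of $o_1,\dots,o_z$ is good, since otherwise $q_1,\dots,q_z$ would contradict Lemma~\ref{lem-move}.

The samples $S_i$ are independent of each other and of the centers. By Lemma~\ref{lem-radius}, conditioned on the centers, with probability at least $(1-\eta)^z$ we have
\begin{equation}
\label{for-sandwich}
l_P\big(o_i,(1+3\delta)\gamma\big)\le\tilde l_i\le l_P(o_i,\beta)\qquad\text{for all } i\le z.
\end{equation}
By the left inequality, every ball $\B(o_i,\tilde l_i)$ misses at most $(1+3\delta)\gamma n$ points. By the right inequality, applied to a good center, the smallest of these balls has radius at most $R$. Finally, each round uses $m+M=O(M)$ samples and $O(Md)$ time.
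\qed
\end{proof}

With $\eta=\eta_2$, the probability in Theorem~\ref{the-main} is at least~(\ref{for-ding}) for every $\eta_1$.

\begin{corollary}
\label{cor-main}
Run Algorithm~\ref{alg-main} independently $N=\lceil\frac{2}{1-\gamma}(e+\frac e\delta)^{z}\rceil$ times with $\eta=\frac{1}{10zN}$, and return the smallest ball found. It is a $(1+\epsilon,1+3\delta)$-approximation with probability at least $3/4$.
\end{corollary}

\begin{proof}
The probability that no run produces a good center is at most $(1-(1-\gamma)p^z)^N\le e^{-2}$. The probability that one of the $zN$ estimates violates~(\ref{for-sandwich}) is at most $1/10$. If neither happens, we conclude as above, and $e^{-2}+1/10<1/4$.
\qed
\end{proof}

\textbf{Running time.} Corollary~\ref{cor-main} uses
\[
O\Big(\frac{N}{\epsilon\delta^2\gamma}\log(zN)\Big)
=O\Big(\frac{N}{\epsilon\delta^2\gamma}\Big(\frac1\epsilon\log\frac1\delta+\log\frac1{1-\gamma}\Big)\Big)
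\]
samples, independently of $n$ and $d$, and $O(d)$ time per sample. The time bound in~\cite{Ding20} is $O\big(\frac{C}{\epsilon}(\frac{\log(C/\epsilon)}{\delta^2\gamma}+\frac1{\epsilon^5})d\big)$ with $C=\frac1{1-\gamma}\big(\frac{3+3/\delta}{1-\eta_1}\big)^{2/\epsilon+1}$. Since $N\le C$, ours is no larger. For a $(1+\epsilon,1+\delta)$-approximation with any $\delta\in(0,1)$, run the algorithm with $\delta/3$.

\section{The Extension: Other Shapes}
\label{sec-ext}

The proofs in Section~\ref{sec-two} use no geometry. They remain valid if the distance to $o$ is replaced by any nonnegative function on $P$, the balls around $o$ by its sublevel sets, and $\B(c,r)$ by any set containing at least $(1-\gamma)n$ points. We apply this to \emph{$k$-center clustering with outliers}, where $k$ balls of a common radius $r$, as small as possible, must cover at least $(1-\gamma)n$ points. We do not revisit the applications to flat fitting and SVM in~\cite{Ding20}, which rely on other iterative algorithms.

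\begin{theorem}
\label{the-kcenter}
There is an algorithm running in $O(k^2zMd)$ time that outputs a $(1+\epsilon,1+3\delta)$-approximation for $k$-center clustering with outliers with probability at least $(1-\gamma)\big((1-\eta)p/k\big)^{kz}$.
\end{theorem}

\begin{proof}
Keep $k$ centers. Initially the first is a sampled point and the others are undefined. Measure all distances to the nearest defined center. In each of $kz$ rounds, estimate the radius of the current set of centers as in Algorithm~\ref{alg-main}, take the farthest point $q$ among $m$ samples, and choose $j\in\{1,\dots,k\}$ uniformly. If center $j$ is undefined, place it at $q$. Otherwise move it toward $q$, using the step size $\alpha_i$ for its $i$-th move. Output the candidate with the smallest estimate.

With probability at least $1-\gamma$ the first point lies in an optimal ball, which we number $1$. A round succeeds if the current set of centers is good, or if $q$ is at distance more than $R$ from it and lies in the $j$-th optimal ball. By Lemma~\ref{lem-far}, this has conditional probability at least $p/k$. Suppose that all rounds succeed and no candidate is good. Then $kz+1$ points are assigned to $k$ centers, so some center receives at least $z+1$ of them, contradicting Lemma~\ref{lem-move}. The radius estimates are handled as in Theorem~\ref{the-main}.
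\qed
\end{proof}

Repetition gives constant success probability, exactly as in Corollary~\ref{cor-main}.

\appendix

\section{The Guarantee for the Original Algorithm}
\label{sec-original}

Nothing above depends on this appendix. It shows that~(\ref{for-ding}) also has a short proof for Algorithm~2 of~\cite{Ding20} itself.

That algorithm runs $z=2/\epsilon+1$ rounds, starting from a set $T_1$ that consists of one sampled point. Let $\B(c_i,r_i)$ be the MEB of $T_i$. Round $i$ computes a center $o_i$ with $\|o_i-c_i\|\le\xi r_i$, where $\xi=\frac{\epsilon^2}{(1+\epsilon)(2+\epsilon)}$. It samples $n'$ points, chooses $q_i$ uniformly among the $t=\frac32\beta n'$ farthest from $o_i$, and sets $T_{i+1}=T_i\cup\{q_i\}$. It estimates radii with $\tau=(1+\delta)^2\gamma$ and outputs the smallest ball. As in~\cite{Ding20}, we take $z$, $\beta n$ and $t\le n'$ to be integers, and we break ties by a fixed order on $P$. The sample sizes there are specified up to constants. We need only $n'\ge8/\beta$, and $M$ samples per estimate with $\eta=\eta_2$.

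\textbf{Finding a far inlier.} Suppose that $o_i$ is not good, and let $Q$ be the $\beta n$ points of $P$ farthest from it. They all lie outside $\B(o_i,R)$, and at least $\delta\gamma n$ of them are inliers. A sample point in $Q$ is among the $t$ farthest unless at least $t$ of the other sample points lie in $Q$. The number of those has mean and variance at most $\beta n'$, so by Chebyshev's inequality the exception has probability at most $4/(\beta n')\le1/2$. By linearity of expectation, $q_i$ is an inlier in $Q$ with probability at least $n'\delta\gamma/(2t)=\frac{\delta}{3(1+\delta)}$.

\textbf{Number of rounds.} Suppose that $T_{z+1}\subseteq\B(c,r)$ and $\|q_i-o_i\|>R$ for all $i\le z$. Then $r_i\le r$ and
\[
\|q_i-c_i\|>(1+\epsilon-\xi)r\ge(1+2/z)r=:R'.
\]
Every closed half-space containing $c_i$ contains a point of $T_i$ at distance $r_i$ from $c_i$~\cite[Lemma~2.1]{BC}. Hence $\|c_i-c_{i+1}\|^2\le r_{i+1}^2-r_i^2$. Apply~(\ref{for-id}), whose left side is nonnegative, to $x=c_i-c_{i+1}$ and $y=q_i-c_{i+1}$. Since $\|y\|\le r_{i+1}$, we obtain
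\[
r_{i+1}^2>(1-\alpha_i)(r_i^2+\alpha_iR'^2).
\]
This is~(\ref{for-rec}) with $\phi_i=r_i^2\in[0,r^2]$ and $R'$ in place of $R$. So~(\ref{for-end}) gives $R'<(1+\frac2{z+1})r$, a contradiction.

\textbf{Conclusion.} We have $\tau\in[\gamma,2\gamma]$, $\tau-\delta\gamma\ge\beta$ and $\tau+\delta\gamma\le(1+4\delta)\gamma$. The proof of Theorem~\ref{the-main} now yields a $(1+\epsilon,1+4\delta)$-approximation with probability at least $(1-\gamma)\big((1-\eta_2)\frac{\delta}{3(1+\delta)}\big)^z$, which is at least~(\ref{for-ding}).

\end{document}
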